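# Low-Temperature Magnetoresistance Hysteresis in Granular $Cr_{1-x}Fe_xO_2$: Hysteresis Heating and the Determination of the Relaxation Time

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The nonmonotonic, sweep-rate-dependent magnetoresistance of compacted $Cr_{1-x}Fe_xO_2$ at 4.25 K has been attributed to isothermal magnetic relaxation with a time constant of $2.8\pm0.2$ s. That description omits the heat released by magnetization reversal. The published coercivity and remanence put this heat at no less than 2.6 J kg⁻¹ per reversal, five times the thermal energy of bulk $CrO_2$ at 4.25 K. We derive an inequality, valid for any thermal mounting, that converts this heat into a lower bound on the specimen temperature. At the fastest sweep the bound ranges from 4.6 K, for idealized cooling, to 9.1 K, for no cooling. A heat balance without magnetic relaxation yields the additional branch crossing and the observed sign of the relaxation at fixed field. One heating parameter, with no adjustable constants, orders nine published loops by shape. We also show that the reported shift of the resistance minimum does not determine the relaxation time: every time constant of 3.1 s or more reproduces it exactly. We replace this estimate by a sharp lower bound, an exact three-rate formula, and a proof that two sweep rates and the stationary curve determine the whole relaxation spectrum. The work is analytical and does not establish that heating is the only contribution.

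## Highlights

- Each magnetization reversal releases enough heat to double the temperature of an insulated specimen.
- Heating fixes the sign of the anomaly and accounts for its dependence on temperature and particle shape.
- The 2.8 s slope is compatible with arbitrarily long relaxation times.
- Complete loops determine the relaxation spectrum and distinguish heating from linear isothermal relaxation.

## 1. Introduction

Compacted $CrO_2$ powders conduct by spin-dependent tunnelling between ferromagnetic grains [1]. Their magnetoresistance (MR) normally peaks near the coercive field and falls as the grains align. At helium temperatures the resistance is also strongly temperature dependent, so the specimen acts as its own thermometer.

Several anomalies appear in this range. In rounded powders the MR branches acquire an additional crossing below 15 K [2]. In acicular powders the resistance passes through a minimum and then recovers as the field increases [3]. Fe substitution strengthens the recovery, while slow sweeping, a higher temperature or a larger current suppresses it [4]. These effects have been associated with the small number of contacts that carry the current [2–6].

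The most quantitative treatment is that of Beliayev, Horielyi, Mirzoiev and Andrievskii [7]. They found that the minimum moves linearly with sweep rate and identified the slope, 2.8 s, with the relaxation time of transport-active magnetic configurations. Their model holds the temperature fixed. It leaves the relaxing object unidentified, and the sign and size of its contribution are chosen to resemble the data.

Thermal explanations of MR hysteresis are known in other systems. Ayino *et al.* [8] traced transient resistance dips at an oxide interface to heat generated outside the sample, possibly by magnetization reversal. A hysteresis in $SrSnO_3$ films was traced to heat from the substrate [9]. We have not found the hysteresis loss considered for $CrO_2$ compacts, where the heat is generated in the conductor itself.

Here we bound this heat and the resulting temperature rise, and derive their consequences for the MR loop. We then put the thermal model and the model of Ref. [7] in a common form and determine what sweep-rate data can measure in either.

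## 2. Published data and method of analysis

We use only numbers and descriptions given in the text and tables of the cited papers. No curves were digitized or fitted. We write $b=\mu_0H$, $v=|db/dt|$, and $B=1.5$ T for the sweep amplitude.

Specimen 1 is undoped and specimen 2 contains 75 mmol Fe per mol Cr. Their room-temperature coercive fields $b_c$ are 0.0522 and 0.0761 T, and their remanences $M_r$ are 36.6 and 34.6 A m² kg⁻¹ [7]. For the rounded powder, $b_c=0.0149$ T and $M_r=14.2$ A m² kg⁻¹ [2]. The pellets measure $12\times5\times3$ mm³. At the 40% filling reported for acicular powders [3], the density is $\varrho\simeq1.95\times10^3$ kg m⁻³ and the mass is $\mathcal M\simeq0.35$ g.

In specimen 2 the minimum lies at 0.310, 0.542 and $0.936\pm0.052$ T for $v=0.037$, 0.125 and 0.25 T s⁻¹. These values were fitted in Ref. [7] by

$$b_{\min}=b_0+t_*v,\qquad b_0=0.2\ \text{T},\quad t_*=2.8\ \text{s}. \tag{1}$$

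Field-stop measurements on the same specimen are reported in Ref. [4]. When a slow ascending sweep is halted, the resistance *rises* with time. This relaxation dies out near 0.6 T.

For the heat capacity we take the bulk fit of Tsujioka *et al.* [10], as quoted in Ref. [11]:

$$c(T)=\left(2.5\,T+1.36\,T^{3/2}+0.0169\,T^3\right)\ \text{mJ mol}^{-1}\text{K}^{-1}. \tag{2}$$

With a molar mass of 84.0 g, $c(4.25\ \text{K})=0.284$ J kg⁻¹ K⁻¹. The thermal energy above the bath temperature $T_0$ is $u(T)=\int_{T_0}^Tc\,dT$. All heats and energies below are per unit mass.

The numerical estimates rest on three assumptions.

1. The product $b_cM_r$ in the MR experiment is at least its tabulated room-temperature value. Coercivity and magnetization both grow on cooling in related powders [2,3].
2. Dissipation is confined to $|b|<b_s$, and the magnetization is reversible outside this window. We take $b_s=0.6$ T from the field-stop data. This exceeds the shape-anisotropy field of a $CrO_2$ needle, about 0.4 T.
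3. Reversible magnetocaloric heat is neglected. It is discussed in Section 5.

## 3. Results

### 3.1. Heat released by one reversal

The work $\oint b\,dM$ done in a closed cycle ends as heat [12]. By symmetry, each of the two reversals releases

$$Q=\int_0^B\left[M_\downarrow(b)-M_\uparrow(b)\right]db,$$

where the arrows label the descending and ascending branches. The integrand is nonnegative. Since both branches are monotonic, $M_\downarrow\ge M_r$ and $M_\uparrow\le0$ for $0\le b\le b_c$. Therefore

$$Q\ge b_cM_r. \tag{3}$$

This gives $Q\ge1.91$ J kg⁻¹ for specimen 1 and $Q\ge2.63$ J kg⁻¹ for specimen 2. By Eq. (2), the entire thermal energy between 0 and 4.25 K is only 0.53 J kg⁻¹.

### 3.2. Lower bound on the specimen temperature

The mounting is not known to us, so we need a bound that does not depend on it. Let $\kappa(T)$ be the thermal conductivity, taken as isotropic, and let $\Lambda(T)=\int_{T_0}^T\kappa\,dT$. The nonlinear heat equation is

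$$\varrho\,\partial_tu=\nabla^2\Lambda+\varrho\,\dot q. \tag{4}$$

The source $\dot q\ge0$ delivers at least $Q$ at each point during the time $\Delta t=2b_s/v$. Heat may leave through a part $S$ of the surface, and the rest is insulating. About the cooling we assume only that $T\ge T_0$ throughout the specimen.

Let $k^2$ be the lowest eigenvalue of $-\nabla^2$ with a Dirichlet condition on $S$ and a Neumann condition elsewhere. *The highest temperature $T_{\rm pk}$ reached during the reversal satisfies*

$$u(T_{\rm pk})\ge\frac{Q}{1+\Delta t/\tau_*},\qquad \tau_*=\inf_{T_0<T\le T_{\rm pk}}\frac{\varrho\,u(T)}{k^2\Lambda(T)}. \tag{5}$$

To prove this we use the eigenfunction method of Kaplan [13]. Let $\varphi\ge0$ be the eigenfunction, with $\int\varphi\,dV=1$, and put $E(t)=\int\varphi\,u\,dV$. On $S$ we have $\varphi=0$, $\partial_n\varphi\le0$ and $\Lambda\ge0$. Green's identity gives

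$$\int\varphi\,\nabla^2\Lambda\,dV=-k^2\!\int\varphi\Lambda\,dV-\int_S\Lambda\,\partial_n\varphi\,dS\ \ge\ -\frac{\varrho E}{\tau_*}.$$

Hence $dE/dt\ge\int\varphi\,\dot q\,dV-E/\tau_*$. Integrating over the reversal, with $E\ge0$ initially, gives $E_{\max}(1+\Delta t/\tau_*)\ge Q$. Since $E_{\max}\le u(T_{\rm pk})$, Eq. (5) follows. The bound holds for the weighted mean $E$, so it does not describe an isolated hot spot.

If all six faces are cooled, $k^2=1.56\times10^6$ m⁻². If only one large face is cooled, $k^2=2.74\times10^5$ m⁻².

For $\kappa$ we use the boundary-scattering estimate $\kappa=\varrho c_{\rm ph}v_s\ell/3$ [14]. Here $c_{\rm ph}$ is the cubic term of Eq. (2), $v_s=5.0$ km s⁻¹ is the corresponding Debye velocity, and $\ell=34$ nm is the particle diameter. The result, $1.7\times10^{-3}$ W m⁻¹ K⁻¹ at 4.25 K, is generous because it ignores the contact resistance between particles. The Wiedemann–Franz term is at most about $10^{-4}$ W m⁻¹ K⁻¹ for resistivities above 0.1 Ω cm and is omitted.

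For this conductivity $\Lambda/u$ increases with $T$, and Eq. (5) becomes

$$u(T_{\rm pk})+\tfrac13k^2v_s\ell\,\Delta t\int_{T_0}^{T_{\rm pk}}c_{\rm ph}\,dT\ \ge\ Q. \tag{6}$$

**Table 1.** Lower bounds on the peak temperature of specimen 2 for $T_0=4.25$ K, $v=0.25$ T s⁻¹ ($\Delta t=4.8$ s) and $Q=2.63$ J kg⁻¹.

| Cooling | Bound on $T_{\rm pk}$ (K) |
|---|---|
| Six faces, Eq. (6) | 4.6 |
| One large face, Eq. (6) | 5.5 |
| $\tau_*=2.8$ s, Eq. (5) | 6.6 |
| None | 9.1 |

Keeping the specimen within 1% of $T_0$ would require $\tau_*\le22$ ms. Even with perfect contact on all faces, this needs $\kappa\ge0.016$ W m⁻¹ K⁻¹. Phonons would have to travel about 300 nm, the full particle length, with no resistance between particles. The isothermal assumption is therefore not credible for the fast sweeps.

Such heating is visible in transport. The resistivity of both specimens varies almost exponentially with temperature below 20 K [4]. In the rounded powder, $|d\ln R/d\ln T|$ averages about one between 5 and 430 K [2].

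### 3.3. Comparison of powders and temperatures

A measure of the available heating is

$$\varepsilon=\frac{T_{\rm ad}-T_0}{T_0},\qquad u(T_{\rm ad})=b_cM_r. \tag{7}$$

It contains no transport data. **Table 2** compares it with the reported loop shapes.

**Table 2.** Published loops ordered by $\varepsilon$. For the acicular powder of Ref. [3], the value of $b_cM_r$ for specimen 1 is used as a proxy. Equation (2) is used up to 21 K.

| Powder | $T_0$ (K) | $b_cM_r$ (J kg⁻¹) | $\varepsilon$ | Reported loop |
|---|---|---|---|---|
| Rounded | 20.4 | 0.21 | 0.003 | Conventional [3] |
| Rounded | 15.0 | 0.21 | 0.007 | Conventional [2] |
| Acicular | 20.0 | 1.9 | 0.025 | Conventional [3] |
| Rounded | 7.0 | 0.21 | 0.05 | Additional crossing [2] |
| Rounded | 4.2 | 0.21 | 0.16 | Additional crossing [3] |
| Acicular | 10.0 | 1.9 | 0.17 | Additional crossing [3] |
| Acicular | 4.4 | 1.9 | 0.87 | Minimum and recovery [3] |
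| Specimen 1 | 4.25 | 1.91 | 0.92 | Weak minimum and recovery [7] |
| Specimen 2 | 4.25 | 2.63 | 1.13 | Pronounced minimum and recovery [7] |

The three loop types occupy separate ranges of $\varepsilon$. In particular, the rounded powder at 4.2 K and the acicular powder at 10 K have nearly the same $\varepsilon$ and the same type of loop. The table does not predict amplitudes, which also depend on $dR/dT$, the sweep rate and the mounting.

## 4. Kinetic model

### 4.1. Thermal origin of branch crossing

Let $\xi=vt$ be the field distance travelled along the cycle. By symmetry, the periodic state has period $2B$ in $\xi$. For a specimen at uniform temperature,

$$\frac{du}{dt}=v\,q(\xi)-P(u). \tag{8}$$

Here $q\ge0$ is the bounded heat release per unit field, with integral $Q>0$ over a period. The cooling power $P$ is any smooth, strictly increasing function with $P(0)=0$. The resistance depends continuously on field and temperature, decreases with temperature, and depends on the branch only for $|b|<b_s$. There is no magnetic relaxation. Three results follow.

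*At every sweep rate, the ascending branch lies below the descending branch for $b_s\le b<B$.* No heat is released between the two passages through such a field, so $u$ strictly decreases. The specimen is warmer on the first passage, and its resistance is lower.

*At sufficiently low rates, the branches cross between the low-field peak and $b_s$.* At the maximum of $u$, Eq. (8) gives $P(u)\le v\max q$. Thus $u\to0$ uniformly as $v\to0$. The conventional ordering at the peak, with the ascending branch on top, therefore survives for small $v$. The ordering at $b_s$ is the opposite, so the branches cross in between.

*When the sweep is stopped, the resistance rises.* The source term vanishes and the specimen cools. This is the sign observed in Ref. [4].

None of these signs can be adjusted. They follow from $q\ge0$ and $dR/dT<0$.

### 4.2. Common linear form of the two mechanisms

Write the signal as a stationary curve minus a transient:

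$$m=m_0(\xi)-D(\xi;v),\qquad D=\int_0^\infty\Phi(x/v)\,a(\xi-x)\,dx,\qquad \Phi(t)=\int e^{-t/\tau}\,w(d\tau). \tag{9}$$

We call $a$ the drive. The spectrum $w$ is a probability distribution on $(0,\tau_{\max}]$ with mean $\bar\tau$. Primes will denote derivatives with respect to $\xi$.

In Ref. [7], $m=\Delta R/R(0)=m_{\rm bg}+m_{\rm slow}$, and $\tau\,dm_{\rm slow}/dt=m_{\rm st}(b)-m_{\rm slow}$. Setting $D=m_{\rm st}-m_{\rm slow}$ gives $D'=m_{\rm st}'-D/(v\tau)$. This is Eq. (9) with a single time constant and

$$a=m_{\rm st}'\qquad\text{(isothermal relaxation)}. \tag{10}$$

For weak heating, take $m=\ln R$ and a field-independent coefficient $\alpha=-\partial\ln R/\partial T$. With uniform current, Cohn's theorem [15] makes $D$ equal to $\alpha$ times the mean temperature rise. Expanding the linearized heat equation in its orthonormal modes $\varphi_j$ gives Eq. (9), with weights $V^{-1}(\int\varphi_j\,dV)^2$ that sum to one. The drive is

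$$a=\alpha q/c\ge0\qquad\text{(heating)}. \tag{11}$$

The two mechanisms thus differ only in the drive. Equation (10) has zero mean over a cycle, whereas Eq. (11) has positive mean.

The slope of the loop is

$$m'=K-s,\qquad s=-m_0',\qquad K=-D'. \tag{12}$$

The resistance recovers where $K$ exceeds the stationary fall $s$. For a smooth drive, Eq. (9) gives $K\le v\bar\tau\max(-a')$. At low rates, therefore, no recovery occurs where $s$ is bounded away from zero. Only a shoulder $D\simeq v\bar\tau a$ remains, as observed at 0.0029 T s⁻¹. Beyond $b_s$, $K$ decays exponentially, and a more slowly decaying $s$ eventually makes the resistance fall again.

### 4.3. What the shift of the minimum measures

A delay of the whole signal would shift the minimum by the delay times $v$. In Eq. (9), however, only one of two competing terms is delayed.

*For every single time constant $\tau\ge3.1$ s, and for either mechanism, there is a decreasing, convex stationary curve whose resistance minimum obeys Eq. (1) exactly for $0.037\le v\le0.25$ T s⁻¹.*

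For heating, take a narrow drive of weight $A$ at $|b|=b_0$ on each leg of increasing $|b|$. Put $x=b-b_0$ and $\lambda=v\tau$. Summing over earlier reversals gives

$$K(b;v)=\frac{A}{\lambda}\,\frac{e^{-x/\lambda}}{1-e^{-2B/\lambda}}. \tag{13}$$

For isothermal relaxation, let $m_{\rm st}$ step up by $A$ at $|b|=b_0$. This multiplies Eq. (13) by $1-e^{-2b_0/\lambda}$, a positive factor that decreases with $v$.

Differentiating Eq. (13) gives two equivalent expressions:

$$\frac{\partial\ln K}{\partial\ln v}=\frac{x}{\lambda}-1+\frac{2B/\lambda}{e^{2B/\lambda}-1}=\frac B\lambda\left[\mathcal L\!\left(\frac B\lambda\right)-1+\frac xB\right], \tag{14}$$

where $\mathcal L(z)=\coth z-1/z$ is increasing. At $v=0.25$ T s⁻¹, $x=0.7$ T and $\tau=3.1$ s, the bracket equals $0.526-0.533<0$. By the second expression, it stays negative when $\lambda$ increases at fixed $x$.

Along the line (1), $x/\lambda=t_*/\tau$ is constant, and the first expression increases with $v$. It is therefore negative at all lower rates on that line as well. Consequently, for either mechanism and each field on the line, $\partial_vK<0$ whenever $v\ge v(b)\equiv(b-b_0)/t_*$.

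For $b\ge0.3$ T, now define the stationary slope by

$$s(b)=K\big(b;v(b)\big). \tag{15}$$

For heating this is proportional to $[x(1-e^{-2Bt_*/(\tau x)})]^{-1}$, which is positive and decreasing. The extra isothermal factor is also positive and decreasing in $x$. The stationary curve is therefore decreasing and convex.

By Eq. (12), $m'=K(b;v)-K(b;v(b))$. This is negative for $b<b_0+t_*v$ and vanishes at $b=b_0+t_*v$, where $m''=-\partial_vK/t_*>0$. The statement is proved.

The narrow drive is a counterexample and is not proposed as a model of the specimen. It shows that Eq. (1) places no upper limit on $\tau$. The quoted $\pm0.2$ s is the uncertainty of a slope, not of a relaxation time.

A lower limit can be obtained for any background and any spectrum. Suppose a nonzero drive has been switched off over the preceding field interval $x_s$. Set $n=1$ for heating. Set $n=2$ for isothermal relaxation in which $m_{\rm st}$ nowhere exceeds its present value. *If $m'(v_1)\ge m'(v_2)$ at this field, with $v_1<v_2$, then*

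$$\tau_{\max}\ge\frac{x_s\,(1/v_1-1/v_2)}{n\ln(v_2/v_1)}. \tag{16}$$

Indeed, Eq. (9), with one integration by parts when $n=2$, gives

$$K=\int w(d\tau)\int_{x_s}^\infty f(\xi-x)\,\frac{e^{-x/(v\tau)}}{(v\tau)^n}\,dx.$$

Here $f\ge0$ is the drive for $n=1$, and the deficit of $m_{\rm st}$ below its present value for $n=2$. The ratio of the kernels at $v_1$ and $v_2$ is $(v_2/v_1)^n\exp[-x(1/v_1-1/v_2)/\tau]$. If Eq. (16) fails, this ratio is below one throughout the integral. Then $K(v_1)<K(v_2)$, contrary to the hypothesis. Equality holds for one time constant and an isolated narrow $f$ at distance $x_s$, so the bound is sharp.

Letting $v_2\to v_1$ shows that a minimum beyond $b_s$ can move upwards with rate only if $\tau_{\max}\ge(b_{\min}-b_s)/(nv)$. If the minimum is still moving upwards at 0.25 T s⁻¹, as Eq. (1) implies, the bound is $1.3\pm0.2$ s for heating and half that for isothermal relaxation.

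### 4.4. Relaxation time and spectrum from complete loops

For a single time constant, $D'=a-D/(v\tau)$ can be rewritten as

$$m+v\tau m'=m_0+v\tau\,(m_0'-a).$$

The right-hand side is linear in $v$. For three rates, the weights $\gamma=(v_3-v_2,\ v_1-v_3,\ v_2-v_1)$ eliminate it:

$$\sum_i\gamma_im_i=-\tau\sum_i\gamma_iv_im_i'. \tag{17}$$

This holds at every field, for any background and either mechanism. For the three published rates, $\gamma=(0.125,-0.213,0.088)$ T s⁻¹. A plot of one sum against the other gives $\tau$, and curvature rejects the single-time model. For $m=\ln R$, normalizing each loop to its own $R(0)$ changes only the intercept.

The single-time assumption can also be removed. *Among nonzero integrable drives that vanish for $|b|>b_s$, where $b_s<B$, the transients $D$ at two distinct rates determine both $\Phi$ and $a$. Additive offsets in the two transients do not affect this conclusion.*

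The Fourier coefficients of Eq. (9) at $\omega_j=\pi j/B$, $j\ne0$, are

$$\hat D_j(v)=\hat a_j\,\frac{F(i\omega_jv)}{i\omega_j},\qquad F(p)=\int\frac{p\tau}{1+p\tau}\,w(d\tau). \tag{18}$$

They do not depend on offsets. Suppose a second pair $(\tilde a,\tilde F)$ gives the same coefficients at $v_1$ and $v_2$. Then

$$h(p)=F(pv_1)\tilde F(pv_2)-F(pv_2)\tilde F(pv_1)$$

vanishes at $p=i\omega_j$ for every $j$ in the set $J=\{j\ge1:\hat a_j\ne0\}$.

First, $\sum_{j\in J}1/j$ diverges. The Fourier transform of one period of $a$ is a nonzero entire function bounded by $Ce^{b_s|\operatorname{Im}\omega|}$. By Jensen's formula, its number $N(r)$ of zeros in $|\omega|\le r$ satisfies

$$\int_1^r\frac{N(t)}{t}\,dt\le\frac{2b_sr}{\pi}+O(\log r).$$

If the sum converged, $J$ would have density zero. Since $a$ is real, this would give $N(r)\ge2Br/\pi-o(r)$, contradicting $b_s<B$.

Second, $h$ is analytic and bounded in the half-plane $-\pi/4<\arg p<3\pi/4$, because $|p\tau/(1+p\tau)|\le\sqrt2$ there. Its zeros $i\omega_j$, $j\in J$, lie on an interior ray and violate the Blaschke condition [16]. Hence $h\equiv0$.

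On the positive axis, $F/\tilde F$ is therefore invariant under $p\to pv_2/v_1$. It tends to one as $p\to\infty$, so $F=\tilde F$. Since $F(p)/p$ is the Laplace transform of $\Phi$, we obtain $\Phi=\tilde\Phi$.

Finally, $F$ has positive real part on the imaginary axis away from zero. Equation (18) then shows that $a-\tilde a$ is constant. The constant is zero because both drives vanish at high field. This completes the proof.

In particular, the data fix the cycle mean of $a$, which distinguishes Eq. (10) from Eq. (11).

### 4.5. Cycle average and the measuring current

Averaging Eq. (9) over a period gives $\overline D=v\bar\tau\,\overline a$ at every rate. Thus

$$\overline D=0\quad\text{(isothermal relaxation)},\qquad \overline D=\frac{\alpha\bar\tau}{c}\,\frac{Qv}{2B}\quad\text{(heating)}. \tag{19}$$

Linear isothermal relaxation cannot change the cycle-averaged resistance, whatever its spectrum. Heating lowers it in proportion to $v$.

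A uniform Joule power $P_J$ passes through the same thermal response and gives $D=\alpha\bar\tau P_J/(\mathcal Mc)$. Sweeping is therefore equivalent, on average, to

$$P_J=\frac{\mathcal MQv}{2B}. \tag{20}$$

This relation contains no thermal parameters. For specimen 2 it gives at least 77 μW at 0.25 T s⁻¹. The 100 μA measuring current dissipates 10 μW per kilohm, so Ohmic behaviour at that current does not establish isothermal conditions during a sweep.

A large current raises the base temperature and thereby reduces $\varepsilon$. This is consistent with the suppression of the anomaly by currents of up to 10 mA [4].

## 5. Alternative interpretations and scope of the model

**Magnetic relaxation.** Slow reconfiguration of critical contacts [5–7] is not excluded. It can be identified only after the thermal contribution, which has the same sign and obeys the same linear equation, has been removed.

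**Reversible caloric effects.** Paramagnetic surface spins would warm the specimen as $|b|$ increases and cool it as $|b|$ decreases. Their drive has the form (10). A zero result in Eq. (19) would therefore exclude detectable hysteresis heating, but would not by itself prove a magnetic relaxation.

**Instrumental response.** A delay in the field or voltage record adds a shift proportional to $v$ to every feature. The composition dependence of the amplitude does not exclude such a shift. The low-field peak is reported to move upwards with rate [4], whereas warming moves it downwards in the linear model. This observation is not explained here and may indicate a delay.

**Thermal parameters.** Equation (5) is exact within the heat equation, but Table 1 uses a bulk heat capacity and an estimated conductivity. Surface layers may add heat capacity, although a tenfold increase would still leave an adiabatic rise of 0.8 K. Helium in the pores would reduce the rise further. Ref. [2] reports that its specimens were kept in vacuum during measurement. Magnetic texture may make $Q$ depend on field direction.

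**Scope and limitations.** Sections 3.2 and 4.1 allow large temperature changes. Sections 4.2–4.5 assume linear response, which is doubtful for the fastest sweeps if they are thermal. We have not shown that heating alone places the minimum at 0.94 T or accounts for the full contrast between specimens 1 and 2. We give no new point value of $\tau$, because Eq. (17) requires the complete curves. The uniqueness result concerns exact data and does not imply that inversion of noisy data is stable.

## 6. Experimental tests of the proposed interpretation

The simplest test is a unipolar cycle, $0\to B\to0$. It avoids most of the reversal loss, so the thermal anomaly should shrink with the area of the corresponding magnetization loop. In the model of Ref. [7], the slow term depends only on the field and should persist.

A field stop on a slow descending sweep gives a test of sign. Equation (10) makes the resistance fall wherever it rose after an ascending stop. Hysteresis heating allows it only to rise or remain constant.

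A current pulse at fixed field, depositing the energy $\mathcal MQ$ (at least 0.9 mJ for specimen 2), should produce a comparable dip and recovery without any sweep. Equation (20) provides the steady-state version of this test. Improving the thermal contact should shorten the recovery.

## 7. Conclusions

Magnetization reversal in compacted $Cr_{1-x}Fe_xO_2$ releases at least five times the bulk thermal energy at 4.25 K, given the published magnetic parameters. With boundary-limited phonon conduction, no mounting keeps the specimen isothermal during the fastest sweep. This heat yields the additional branch crossing, the sign of the field-stop relaxation and the collapse of the anomaly at low rates. It also orders the published loops across particle shapes and temperatures.

The 2.8 s slope does not determine a relaxation time, even within the model used to interpret it. The positions of the minima give only a lower bound. In linear response, complete loops determine the time constant through Eq. (17), the full spectrum through Eq. (18), and the presence of net heating through Eq. (19).
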